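\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathrm{err}}
\DeclareMathOperator*{\argmin}{argmin}

\title{Private Multiplicative Weights for Minimization Queries,\\ Without Gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ullman (PODS 2015) showed that a differentially private algorithm for one convex minimization problem can be turned into one that solves exponentially many such problems on the same dataset. His proof extracts a linear query from first-order optimality conditions, passes it to the regret bound for multiplicative weights, and uses the sparse vector theorem to decide when to do so.

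We give a short proof that needs none of these three results. The weights are updated by the difference between the losses of two candidate answers, and the decision to update is a coin flip whose probabilities telescope. The only outside fact we use is the composition theorem for differential privacy. We recover the theorem with the same assumptions on the single-query algorithm and a smaller constant. The proof never uses convexity, so the theorem holds for all bounded losses.
\end{abstract}

\section{Introduction}

Suppose a curator holds the records $D=(x_1,\dots,x_n)\in\cX^n$ of $n$ people, and an analyst wants to fit models to them. Each model is described by a loss $\ell:\Theta\times\cX\to\R$, and the analyst wants a point $\theta\in\Theta$ that nearly minimizes $\frac1n\sum_i\ell(\theta;x_i)$. When $\ell$ is convex in $\theta$, this request is called a \emph{convex minimization (CM) query}. The curator must reply under \emph{differential privacy}~\cite{DMNS06}.

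One CM query can be answered privately by any of several algorithms~\cite{CMS11,JT14,BST14}. Running such an algorithm afresh on each of $k$ queries multiplies the required number of records by about $\sqrt k$. For linear queries, the private multiplicative weights mechanism of Hardt and Rothblum~\cite{HR10} makes the dependence on $k$ logarithmic. Ullman~\cite{Ull15} obtained the same dependence for CM queries, through a reduction that accepts any single-query algorithm as an oracle.

Feldman, Guzm\'an, and Vempala~\cite{FGV17} and Ghazi et al.~\cite{GKKMMZ24} later improved the resulting bounds for Lipschitz losses. They estimate gradients with private multiplicative weights and feed the estimates to a first-order method. These arguments depend on the geometry of the losses and do not give the reduction for an arbitrary family and oracle. To our knowledge, the original proof is the simplest one previously known for the general reduction. In this work we give a simpler one.

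\subsection{Our Results}

Call a loss \emph{$S$-bounded} if $|\ell(\theta;x)-\ell(\theta';x)|\le S$ for all $\theta,\theta',x$. The losses in~\cite{Ull15} are convex and satisfy $|\langle\theta-\theta',\nabla\ell(\theta;x)\rangle|\le S$. They are $S$-bounded, because convexity gives $\ell(\theta;x)-\ell(\theta';x)\le\langle\theta-\theta',\nabla\ell(\theta;x)\rangle$. We use the same parameters as that paper:
\begin{equation}\label{eq:params}
T=\frac{64S^2\log|\cX|}{\alpha^2},\qquad
\eps_0=\frac{\eps}{\sqrt{8T\log(4/\delta)}},\qquad
\delta_0=\frac{\delta}{4T},\qquad
\alpha_0=\frac{\alpha}{4},\qquad
\beta_0=\frac{\beta}{2T}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\cL$ be a family of $S$-bounded losses. Let $\alpha>0$, $\beta,\delta\in(0,1)$, and $0<\eps\le 8\log(4/\delta)$. Suppose $\cA'$ is $(\eps_0,\delta_0)$-differentially private and is $(\alpha_0,\beta_0)$-accurate for one query from $\cL$ on datasets of size at least $n'$. Then there is an $(\eps,\delta)$-differentially private algorithm with oracle access to $\cA'$ that is $(\alpha,\beta)$-accurate for $k$ adaptively chosen queries from $\cL$ whenever
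\begin{equation}\label{eq:n}
n\ \ge\ \max\left\{n',\ \frac{1100\,S^2\sqrt{\log|\cX|\cdot\log(4/\delta)}\cdot\log(4k/\beta)}{\eps\alpha^2}\right\}.
\end{equation}
\end{theorem}

This contains the guarantee of~\cite[Theorems 3.8 and 3.9]{Ull15}, where the losses are convex and the bound has $4096$ and $\log(8k/\beta)$ in place of $1100$ and $\log(4k/\beta)$.\footnote{The upper limit on $\eps$ is used only for privacy, and is implicit in~\cite{Ull15}. The composition bound applied there has a term $2T\eps_0^2=\eps^2/(4\log(4/\delta))$, which by itself exceeds $\eps$ once $\eps>4\log(4/\delta)$.} Our algorithm is a variant of the original, with a different update and a different test for when to update. Table~\ref{tab:compare} compares the two proofs.

\begin{table}[ht]
\centering\small
\begin{tabular}{|p{3.1cm}|p{5.7cm}|p{5.2cm}|}
\hline
Step & In~\cite{Ull15} & Here\\ \hline
Finding an update & Gradient certificate, from first-order optimality and the tangent inequality & Difference of two losses, and the definition of a minimizer\\ \hline
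Counting updates & Regret bound (quoted) & The total weight never increases\\ \hline
Deciding to update & Sparse vector theorem (quoted) & One telescoping product\\ \hline
Privacy & Composition (quoted) for the oracle calls, combined with sparse vector & Composition (quoted), applied once to the whole run\\ \hline
\end{tabular}
\caption{The steps of the two proofs.}\label{tab:compare}
\end{table}

\subsection{Techniques}

As in~\cite{HR10,Ull15}, the algorithm keeps public weights $w$ on $\cX$ and proposes the answer $\hat\theta$ that minimizes the $w$-weighted loss. If $\hat\theta$ is poor on $D$, the oracle supplies a better answer $\theta$. The central step of~\cite{Ull15} turns this pair into a linear query separating $w$ from $D$, using the gradient of the loss at $\hat\theta$.

Our main observation is that such a query is already at hand. The function $x\mapsto\ell(\hat\theta;x)-\ell(\theta;x)$ has nonpositive mean under $w$, because $\hat\theta$ is optimal for $w$. It has positive mean on $D$, because $\theta$ is better on $D$. So if we multiply each weight by one plus a small multiple of this function, the total weight cannot rise, while the geometric mean of the weights of the rows does rise. A single weight cannot exceed the total, so there are few updates.

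To decide when to update, we give each query a score that is exponential in the error of $\hat\theta$, and update with probability equal to its share of a running sum of scores. The time of the next update then has an explicit distribution, from which both privacy and accuracy can be read off.

\subsection{Connection to Earlier Work}

The overall design (public weights, a private test, and an oracle call at each update) is Ullman's, building on~\cite{HR10,GRU12}. The linear form of the update and the inequality $\log(1+z)\ge z-z^2$ are standard in online learning~\cite{CMS07,AHK12}. Losses of two competing answers are used as distinguishers, outside of privacy, in the work of Gopalan et al.\ on loss outcome indistinguishability~\cite{GHKRW23}.

Our test is a form of the sparse vector technique~\cite{DNRRV09}, restarted after each update as in~\cite{DR14}. It has the same distribution as AboveThreshold with Gumbel noise, which was used by Chaturvedi, Nguyen, and Nguyen~\cite{CNN23}. Durfee~\cite{Dur23} gave its closed-form probabilities and its description as an iterated exponential mechanism. Thus Lemma~\ref{lem:test} is not new, and we include its short proof for completeness. Our contribution is to see that the gradient certificate, and with it convexity, can be dropped, and to combine these ingredients into a direct proof.

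\section{Preliminaries}

\subsection{Datasets and Differential Privacy}

The universe $\cX$ is finite, and logarithms are natural. Datasets $D,D'\in\cX^n$ are \emph{adjacent} if they agree in all rows but one.

\begin{definition}[Differential Privacy~\cite{DMNS06}]
An algorithm $\cA$ is \emph{$(\eps,\delta)$-differentially private} if $\Pr[\cA(D)\in E]\le e^{\eps}\Pr[\cA(D')\in E]+\delta$ for all adjacent $D,D'$ and all events $E$. For an interactive algorithm, we require this of the transcript of its interaction with every analyst.
\end{definition}

\subsection{Minimization Queries and Accuracy}

The set $\Theta$ is arbitrary. As in~\cite{Ull15}, we take for granted that every nonnegative combination $\sum_x w(x)\ell(\cdot\,;x)$ has a minimizer, and we break ties by a fixed rule. The \emph{error} of an answer $\hat\theta$ is its excess empirical risk,
\begin{equation}\label{eq:err}
\err_\ell(D,\hat\theta)=\max_{\theta\in\Theta}\ \frac1n\sum_{i=1}^n\bigl(\ell(\hat\theta;x_i)-\ell(\theta;x_i)\bigr).
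\end{equation}

\begin{definition}[Accuracy]
An algorithm is \emph{$(\alpha,\beta)$-accurate for $k$ queries from $\cL$} on datasets of size $n$ if the following holds for every $D\in\cX^n$ and every analyst who picks $k$ losses from $\cL$, each after seeing the earlier answers. With probability at least $1-\beta$, all $k$ queries are answered, each with error at most $\alpha$.
\end{definition}

By conditioning on the analyst's coins, we may assume for both privacy and accuracy that the analyst is deterministic. We also assume $|\cX|\ge2$ and $\alpha\le S$, since otherwise the dataset is known or every answer is accurate. In particular, $T>4$.

\section{Online Private Multiplicative Weights for Bounded Losses}

This section contains the entire proof of Theorem~\ref{thm:main}.

\subsection{The Test}

Let $h_1,\dots,h_r$ be positive functions of the dataset, and put $Z_i=1+h_1+\dots+h_i$, with $Z_0=1$. The \emph{test} visits $i=1,\dots,r$ in order and stops at $i$ with probability $h_i/Z_i$. Let $I$ be the index at which it stops, with $I=\infty$ if it never does.

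\begin{lemma}\label{lem:test}
We have $\Pr[I>i]=1/Z_i$ for $0\le i\le r$. If each $\log h_i$ differs by at most $\eps_0/3$ on adjacent datasets, then $I$ is $(\eps_0,0)$-differentially private.
\end{lemma}

\begin{proof}
Step $i$ continues with probability $Z_{i-1}/Z_i$, and the product of these ratios telescopes to give the first statement. Hence
\[
\Pr[I=i]=\frac{h_i}{Z_{i-1}Z_i}\qquad\text{and}\qquad\Pr[I=\infty]=\frac1{Z_r}.
\]
On passing to an adjacent dataset, every $h_i$, and so every $Z_i$, changes by a factor between $e^{-\eps_0/3}$ and $e^{\eps_0/3}$. Each probability above has at most three such factors.
\end{proof}

\subsection{The Algorithm}

The algorithm appears in Figure~\ref{fig:alg}. Since the losses are $S$-bounded, $|u(x)|\le1$. Since also $\eta\le1/4$, the weights stay positive.

\begin{figure}[ht]
\begin{framed}
\noindent Input: a dataset $D\in\cX^n$, the parameters~\eqref{eq:params}, and the oracle $\cA'$.

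\smallskip
\noindent Let $\eta=\alpha/(4S)$ and $\lambda=\eps_0n/(6S)$. Start with $Z=1$ and $w(x)=1$ for all $x\in\cX$.

\smallskip
\noindent On receiving each query $\ell$:
\begin{enumerate}
\item Let $\hat\theta=\argmin_{\theta'\in\Theta}\sum_{x\in\cX}w(x)\,\ell(\theta';x)$.
\item Let $h=\exp\bigl(\lambda\cdot(\err_\ell(D,\hat\theta)-7\alpha/8)\bigr)$, and add $h$ to $Z$.
\item With probability $1-h/Z$, answer $\hat\theta$.
\item Otherwise perform an \emph{update}: answer $\theta=\cA'(D,\ell)$, reset $Z$ to $1$, and set
\[
w(x)\leftarrow w(x)\bigl(1+\eta\,u(x)\bigr),\qquad\text{where}\quad u(x)=\frac{\ell(\hat\theta;x)-\ell(\theta;x)}{S}.
\]
Halt if there have now been $\lfloor T/2\rfloor$ updates.
\end{enumerate}
\end{framed}
\vspace{-4mm}
\caption{Online private multiplicative weights for bounded losses.}\label{fig:alg}
\end{figure}

Split the queries into \emph{epochs} by cutting after each update. The positions of the earlier updates and the oracle's earlier outputs determine the transcript and the weights at the start of an epoch. They therefore also determine, without reference to $D$, the sequence of pairs $(\ell,\hat\theta)$ that would follow if no further update occurred. Given this history, the epoch is exactly the test of Lemma~\ref{lem:test}, run on the scores $h$ of these pairs and followed by one oracle call if the test stops.

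\subsection{Accuracy Analysis}

Call a query \emph{bad} if
\begin{enumerate}
\item[(a)] it causes no update and $\err_\ell(D,\hat\theta)>\alpha$, or
\item[(b)] it causes an update and $\err_\ell(D,\hat\theta)\le3\alpha/4$, or
\item[(c)] it causes an update and $\err_\ell(D,\theta)>\alpha/4$.
\end{enumerate}

\begin{claim}\label{clm:bad}
If $n$ satisfies~\eqref{eq:n}, then with probability at least $1-\beta$ no query is bad.
\end{claim}

\begin{proof}
Let $p=\beta/(4k)$. By~\eqref{eq:params}, \eqref{eq:n}, and $48\sqrt{512}<1100$,
\[
\frac{\lambda\alpha}{8}=\frac{\eps\alpha^2n}{48\sqrt{512}\,S^2\sqrt{\log|\cX|\cdot\log(4/\delta)}}\ \ge\ \log(1/p).
\]
So $h\ge1/p$ when $\hat\theta$ has error above $\alpha$, and $h\le p$ when it has error at most $3\alpha/4$.

All the following probabilities are conditional on the past. For (a) to occur in an epoch, the test must continue past the first index $i$ with error above $\alpha$, which has probability $1/Z_i\le1/h_i\le p$. A given query satisfies (b) with probability at most $p$, since $h/Z\le h$. A given oracle call satisfies (c) with probability at most $\beta_0$. There are at most $k$ epochs, $k$ queries, and $T/2$ calls, and $2kp+T\beta_0/2\le\beta$.
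\end{proof}

\begin{claim}\label{clm:few}
If no query is bad, then there are at most $T/4$ updates.
\end{claim}

\begin{proof}
At each update $\sum_xw(x)u(x)\le0$, because $\hat\theta$ minimizes the weighted loss. So the total weight never increases, and every weight is always at most $|\cX|$.

On the other hand, since (b) and (c) fail, at each update
\[
\frac1n\sum_{i=1}^nu(x_i)=\frac{\err_\ell(D,\hat\theta)-\err_\ell(D,\theta)}{S}\ \ge\ \frac{\alpha}{2S}=2\eta .
\]
We have $\log(1+z)\ge z-z^2$ for $|z|\le1/2$, so the update raises $\frac1n\sum_i\log w(x_i)$ by at least $2\eta^2-\eta^2=\eta^2$. This average starts at $0$ and never exceeds $\log|\cX|$. Hence there are at most $\log|\cX|/\eta^2=T/4$ updates.
\end{proof}

If no query is bad, then the algorithm does not halt early, as $T/4<\lfloor T/2\rfloor$. Moreover, every answer has error at most $\alpha$, since (a) and (c) fail. This proves the accuracy half of Theorem~\ref{thm:main}.

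\begin{theorem}\label{thm:acc}
If $n$ satisfies~\eqref{eq:n}, then the algorithm in Figure~\ref{fig:alg} is $(\alpha,\beta)$-accurate for $k$ queries from $\cL$.
\end{theorem}

\subsection{Privacy Analysis}

\begin{theorem}\label{thm:dp}
If $\eps\le8\log(4/\delta)$, then for every $n$ the algorithm in Figure~\ref{fig:alg} is $(\eps,\delta)$-differentially private.
\end{theorem}

\subsubsection{Composition of Differential Privacy}

We use the composition theorem of Dwork, Rothblum, and Vadhan~\cite{DRV10}, with the constants of Kairouz, Oh, and Viswanath. The form below follows from theirs because $(e^{z}-1)/(e^{z}+1)\le z/2$ for $z\ge0$.

\begin{theorem}[{\cite[Theorem 3.4]{KOV17}}]\label{thm:comp}
Let $\eps_0>0$ and $\delta_0,\delta'\in(0,1)$. Run at most $T$ algorithms on $D$, each $(\eps_0,\delta_0)$-differentially private and each chosen as a function of the earlier outputs. Then the sequence of outputs is $(\eps',T\delta_0+\delta')$-differentially private, where
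\[
\eps'=\eps_0\sqrt{2T\log(1/\delta')}+T\eps_0^2/2 .
\]
\end{theorem}

\subsubsection{Proof of Theorem~\ref{thm:dp}}

Each summand in~\eqref{eq:err} lies in $[-S,S]$. So for fixed $\ell$ and $\hat\theta$, replacing one row changes the error by at most $2S/n$, and changes $\log h$ by at most $2S\lambda/n=\eps_0/3$. By Lemma~\ref{lem:test}, an epoch thus consists of at most two $(\eps_0,\delta_0)$-differentially private computations: the index $I$ and the oracle call. There are at most $T/2$ epochs, and the transcript is a function of the outputs of these computations. Theorem~\ref{thm:comp} with $\delta'=\delta/4$ now gives
\[
\eps'=\frac\eps2+\frac{\eps^2}{16\log(4/\delta)}\le\eps
\qquad\text{and}\qquad T\delta_0+\delta'\le\delta .
\]
This proves Theorem~\ref{thm:dp} and completes the proof of Theorem~\ref{thm:main}.\qed

\section{Applications of Theorem~\ref{thm:main}}

\subsection{Interpreting Theorem~\ref{thm:main}}

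Suppose the oracle needs $n'=N/\eps_0$ rows, where $N$ may depend on $\alpha_0,\beta_0,\delta_0$. Substituting~\eqref{eq:params} into~\eqref{eq:n} shows that $k$ queries can be answered with
\[
n=O\left(\frac{S\sqrt{\log|\cX|\cdot\log(4/\delta)}}{\eps\alpha}\cdot\max\left\{N,\ \frac{S\log(4k/\beta)}{\alpha}\right\}\right)
\]
rows. The results of~\cite[Section 4.2]{Ull15} for Lipschitz losses, generalized linear models, and strongly convex losses come from inserting the oracles of~\cite{BST14,JT14} into this bound, so they carry over unchanged. The bound now also applies to any family of bounded nonconvex losses that has a private single-query algorithm.

\subsection{Running Time}

Each query requires two non-private minimizations, one for $w$ and one for $D$. Each update adds one oracle call and $2|\cX|$ evaluations of the loss. When these operations are efficient, as is assumed in~\cite{Ull15}, the running time is $\mathrm{poly}(n,|\cX|,k)$, matching the original algorithm. If one-way functions exist, the dependence on $|\cX|$ cannot in general be made polylogarithmic, even for linear queries~\cite{Ull13}.

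\begin{thebibliography}{GKKMMZ24}\small

\bibitem[AHK12]{AHK12} S.~Arora, E.~Hazan, and S.~Kale. The multiplicative weights update method: a meta-algorithm and applications. \emph{Theory of Computing}, 8(1):121--164, 2012.

\bibitem[BST14]{BST14} R.~Bassily, A.~Smith, and A.~Thakurta. Private empirical risk minimization: efficient algorithms and tight error bounds. In \emph{FOCS}, 2014.

\bibitem[CMS07]{CMS07} N.~Cesa-Bianchi, Y.~Mansour, and G.~Stoltz. Improved second-order bounds for prediction with expert advice. \emph{Machine Learning}, 66:321--352, 2007.

\bibitem[CMS11]{CMS11} K.~Chaudhuri, C.~Monteleoni, and A.~D. Sarwate. Differentially private empirical risk minimization. \emph{JMLR}, 12:1069--1109, 2011.

\bibitem[CNN23]{CNN23} A.~Chaturvedi, H.~L. Nguyen, and T.~Nguyen. Streaming submodular maximization with differential privacy. In \emph{ICML}, 2023. arXiv:2210.14315.

\bibitem[DMNS06]{DMNS06} C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith. Calibrating noise to sensitivity in private data analysis. In \emph{TCC}, 2006.

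\bibitem[DNRRV09]{DNRRV09} C.~Dwork, M.~Naor, O.~Reingold, G.~N. Rothblum, and S.~Vadhan. On the complexity of differentially private data release: efficient algorithms and hardness results. In \emph{STOC}, 2009.

\bibitem[DR14]{DR14} C.~Dwork and A.~Roth. The algorithmic foundations of differential privacy. \emph{Foundations and Trends in Theoretical Computer Science}, 9(3--4):211--407, 2014.

\bibitem[DRV10]{DRV10} C.~Dwork, G.~N. Rothblum, and S.~Vadhan. Boosting and differential privacy. In \emph{FOCS}, 2010.

\bibitem[Dur23]{Dur23} D.~Durfee. Unbounded differentially private quantile and maximum estimation. In \emph{NeurIPS}, 2023. arXiv:2305.01177.

\bibitem[FGV17]{FGV17} V.~Feldman, C.~Guzm\'an, and S.~Vempala. Statistical query algorithms for mean vector estimation and stochastic convex optimization. In \emph{SODA}, 2017. arXiv:1512.09170.

\bibitem[GHKRW23]{GHKRW23} P.~Gopalan, L.~Hu, M.~P. Kim, O.~Reingold, and U.~Wieder. Loss minimization through the lens of outcome indistinguishability. In \emph{ITCS}, 2023. arXiv:2210.08649.

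\bibitem[GKKMMZ24]{GKKMMZ24} B.~Ghazi, P.~Kamath, R.~Kumar, P.~Manurangsi, R.~Meka, and C.~Zhang. On convex optimization with semi-sensitive features. In \emph{COLT}, 2024. arXiv:2406.19040.

\bibitem[GRU12]{GRU12} A.~Gupta, A.~Roth, and J.~Ullman. Iterative constructions and private data release. In \emph{TCC}, 2012.

\bibitem[HR10]{HR10} M.~Hardt and G.~N. Rothblum. A multiplicative weights mechanism for privacy-preserving data analysis. In \emph{FOCS}, 2010.

\bibitem[JT14]{JT14} P.~Jain and A.~Thakurta. (Near) dimension independent risk bounds for differentially private learning. In \emph{ICML}, 2014.

\bibitem[KOV17]{KOV17} P.~Kairouz, S.~Oh, and P.~Viswanath. The composition theorem for differential privacy. \emph{IEEE Transactions on Information Theory}, 63(6):4037--4049, 2017. Numbering as in arXiv:1311.0776.

\bibitem[Ull13]{Ull13} J.~Ullman. Answering $n^{2+o(1)}$ counting queries with differential privacy is hard. In \emph{STOC}, 2013.

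\bibitem[Ull15]{Ull15} J.~Ullman. Private multiplicative weights beyond linear queries. In \emph{PODS}, 2015. Numbering as in arXiv:1407.1571.

\end{thebibliography}

\end{document}
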